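\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf \LARGE Hecke Algebra, Bethe Ansatz and Ground State of the Multicomponent Quantum Davey-Stewartson 1 System}\\
\vspace{.8cm}
Claude. Autonomous unpublished manuscript\\
\vspace{.8cm}
{\bf Abstract:}\\
\parbox[t]{\textwidth}{
The interaction of the quantum DS1 system with $\delta$-function potentials is expressed by two actions of the Hecke algebra. This separates the variables for all spatially symmetric states. We find all eigenfunctions of Bethe type, for any number of particles and colours. Besides the known determinants there is exactly one other family, built from two Lieb-Liniger wave functions. It contains the ground state, and every spatially symmetric eigenstate below an explicit gap which stays open in the thermodynamic limit.}
\end{center}
\vspace{.5cm}

1, Quantization turns the Davey-Stewartson 1 (DS1) equation into an $N$-body problem in the plane$^{[1][2]}$. Pang, Pu and Zhao$^{[2]}$, and Yan and Zhao$^{[3]}$, obtained eigenfunctions by multiplying two 1D wave functions $X(\xi)$, $Y(\eta)$ by a piecewise constant factor. Cheng, Yan and Zhao$^{[4]}$ treated two colours with $\delta$-function potentials, applying Young operators to Bethe-Yang wave functions$^{[5]}$. Ground-state energies within that family were discussed in ref.[6].

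This ansatz needs $X$ and $Y$ to be antisymmetric in the coordinates. After the Young projection they are Slater determinants (eqs.(39) and (42) of ref.[4]), which vanish wherever the $\delta$-potentials act. Moreover, with two colours the antisymmetric Young operator is zero for $N\ge3$. The known solutions therefore do not feel the potentials, and they leave open what the other states are.

In this paper we study the Hamiltonian of ref.[4] for any $N$ and any number $n$ of colours. We call a state {\it spatially symmetric} if it is invariant under permutations of the positions alone. The solutions of ref.[4] are of this kind, and so is every state of the one-component Bose system. We separate the variables for all such states (Theorem 1), and obtain new, interacting solutions from the Lieb-Liniger gas$^{[7]}$. We then show that there are no further Bethe solutions, in any colour sector (Theorem 2). Our main result is that the new family contains the ground state and, in the spatially symmetric sector, the whole spectrum below a gap that depends on $N$ and the box length $L$ only through $N/L$ (Theorem 3). Finally, a variant with colour exchange is separated in all colour sectors (Theorem 4).

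\bigskip
2, The $N$-body equation of ref.[4], for $N\geq2$ and $\Psi$ with values in $(\mathbb C^n)^{\otimes N}$, is $H\Psi=E\Psi$ with
\begin{align}
H={}&-\sum_i(\partial_{\xi_i}^2+\partial_{\eta_i}^2)
+c\sum_{i<j}[\epsilon(\xi_{ij})\delta'(\eta_{ij})+\epsilon(\eta_{ij})\delta'(\xi_{ij})]\notag\\
&+2g\sum_{i<j}[\delta(\xi_{ij})+\delta(\eta_{ij})].\tag{1}
\end{align}
Here $\xi_{ij}=\xi_i-\xi_j$, $\epsilon$ is the sign function and $g>0$. We take $0<c<4$ and put
\begin{equation}
a=\frac c4,\qquad q=\frac{1-a}{1+a},\qquad \gamma=\frac{g}{1+a^2},\qquad \kappa=\frac{q}{1+q^2}<\frac12 .\tag{2}
\end{equation}
The other values $c\ne0,\pm4$ reduce to these. Reflecting $\eta$ changes the sign of $c$, and multiplying $\Psi$ by $\prod_{i<j}\epsilon(\xi_{ij})\epsilon(\eta_{ij})$ replaces $c$ by $16/c$ at fixed $\gamma$ in the conditions below. Since $H$ does not act on colour, we treat one colour component at a time and impose the statistics at the end.

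Near a plane $t=\xi_{ij}=0$, let $\Psi_\pm$ and $\Psi'_\pm$ be the limits of $\Psi$ and $\partial_t\Psi$ at $t=\pm0$, where $\partial_t=(\partial_{\xi_i}-\partial_{\xi_j})/2$. A bar denotes the mean of two limits. We use the symmetric rule$^{[8]}$
\[
\delta(t)\Psi=\overline\Psi\,\delta(t),\qquad \delta'(t)\Psi=\overline\Psi\,\delta'(t)-\overline{\Psi'}\,\delta(t).
\]
The kinetic energy contains $-2\partial_t^2$. Setting the coefficients of $\delta'(t)$ and $\delta(t)$ to zero gives, with $\epsilon=\epsilon(\eta_{ij})$,
\begin{equation}
\Psi_\pm=(1\pm a\epsilon)\overline\Psi,\qquad
(1+a\epsilon)\Psi'_+-(1-a\epsilon)\Psi'_-=g\overline\Psi .\tag{3}
\end{equation}
The same holds with $\xi$ and $\eta$ interchanged.

Little depends on this choice of rule. The solutions of refs.[2--4] have $\Psi_\pm=0$ and $\Psi'_\pm\propto1\mp a\epsilon$. By Green's formula, any self-adjoint matching condition on $\Psi_\pm,\Psi'_\pm$ which admits these data implies the first relation of eq.(3). Unless the plane is impenetrable, it also implies the second, with some real constant in place of $g$.

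We now divide configuration space into chambers. For $\sigma,\tau\in S_N$ let $F_{\sigma,\tau}(x,y)$ be the value of $\Psi$ at $\xi_{\sigma(k)}=x_k$, $\eta_{\tau(k)}=y_k$, where $x$ and $y$ lie in $C=\{x_1<\dots<x_N\}$. The number $\ell$ of inversions of $\pi=\sigma^{-1}\tau$ counts the pairs with $\epsilon(\xi_{ij})\epsilon(\eta_{ij})=-1$.

Let $s_i=(i,i+1)$. The wall $\Gamma_i=\{x_i=x_{i+1}\}$ joins $(\sigma,\tau)$ to $(\sigma s_i,\tau)$, which changes $\pi$ to $s_i\pi$ and $\ell$ by one. On each such pair of components, taking first the one with smaller $\ell$, define the orthogonal projector
\begin{equation}
e_i=\frac1{1+q^2}\begin{pmatrix}1&q\\q&q^2\end{pmatrix}.\tag{4}
\end{equation}
Define $f_j$ in the same way for the wall $y_j=y_{j+1}$, which changes $\tau$ to $\tau s_j$ and $\pi$ to $\pi s_j$. Then eq.(3) reads
\begin{equation}
(1-e_i)F=0,\qquad e_i(\partial_{x_{i+1}}-\partial_{x_i}-\gamma)F=0\qquad\text{on }\Gamma_i,\tag{5}
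\end{equation}
and similarly with $f_j$ and $y$. Inside $C\times C$, $H$ is minus the Laplacian.

The function $\epsilon$ is not periodic, so for finite volume we use a box $0<\xi_i,\eta_i<L$. Then $C$ has two more faces, $\Gamma_0=\{x_1=0\}$ and $\Gamma_N=\{x_N=L\}$. For a scalar or vector function $X\in H^1(C)$ put
\begin{equation}
{\cal E}[X]=\int_C|\nabla X|^2+\gamma\sum_{i=1}^{N-1}\int_{\Gamma_i}|X|^2+\gamma_0\int_{\Gamma_0\cup\Gamma_N}|X|^2,\tag{6}
\end{equation}
where each face carries the product measure of its $N-1$ free coordinates. We allow $\gamma\le\gamma_0\le\infty$. The value $\gamma_0=\infty$ means hard walls, $X=0$ on $\Gamma_0\cup\Gamma_N$. In infinite volume the last term is absent. The self-adjoint operator $H$ is defined by the closed form
\begin{equation}
Q[F]=\int_C{\cal E}[F(\cdot,y)]\,dy+\int_C{\cal E}[F(x,\cdot)]\,dx\tag{7}
\end{equation}
on those $F\in H^1(C\times C)$ with $e_iF=F$ and $f_jF=F$ on the corresponding walls. The second relation of eq.(5) is the natural boundary condition of this form.

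\bigskip
3, The Hecke algebra of $S_N$ has generators $T_i$ which satisfy the braid relations and $(T_i-q)(T_i+q^{-1})=0$. In its standard basis $\{T_\pi\}$, left multiplication by $T_i$ acts on a pair $T_\pi,T_{s_i\pi}$ with $\ell(s_i\pi)>\ell(\pi)$ by the matrix
\[
\begin{pmatrix}0&1\\1&q-q^{-1}\end{pmatrix}=(q+q^{-1})e_i-q^{-1}.
\]
Thus, at fixed $\tau$, the $e_i$ give the left regular representation. At fixed $\sigma$ the $f_j$ give the right regular representation. In terms of the $e_i$ the braid relations are
\begin{equation}
e_ie_{i+1}e_i-e_{i+1}e_ie_{i+1}=\kappa^2(e_i-e_{i+1}),\qquad [e_i,e_j]=0\quad(|i-j|>1).\tag{8}
\end{equation}
The $f_j$ and the projectors $1-e_i$ obey the same relations. The regular representation is used in a similar way in the study of biased shuffles and exclusion processes$^{[9]}$.

For $q>0$ the algebra is semisimple. Its irreducible representations $(V_\lambda,D^\lambda)$ are labelled by the Young diagrams with $N$ boxes, and the $D^\lambda(T_i)$ can be taken real symmetric$^{[10]}$. Only two are one-dimensional: $\lambda=(N)$, where every $e_i=1$, and $\lambda=(1^N)$, where every $e_i=0$. Let $h_\lambda$ be the 1D Hamiltonian given by the form (6) on $V_\lambda$-valued functions with $e_iX=X$ on $\Gamma_i$, $1\le i<N$.

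\medskip\noindent
Theorem 1: On spatially symmetric functions, $H$ is unitarily equivalent to
\begin{equation}
\bigoplus_\lambda\,(h_\lambda\otimes1+1\otimes h_\lambda).\tag{9}
\end{equation}
If $h_\lambda X=E_1X$ and $h_\lambda Y=E_2Y$, then
\begin{equation}
F_{\sigma,\tau}(x,y)=X(x)^{T}D^\lambda(T_{\sigma^{-1}\tau})\,Y(y)\tag{10}
\end{equation}
is an eigenfunction with $E=E_1+E_2$. In the box these functions span the spatially symmetric sector.

\noindent
Proof: Spatial symmetry means that $F_{\sigma,\tau}$ depends only on $\pi=\sigma^{-1}\tau$. So $F$ takes values in a single copy of the Hecke algebra, with orthonormal basis $T_\pi$. There $e_i$ is a left and $f_j$ a right multiplication. As a bimodule the algebra is $\bigoplus_\lambda V_\lambda\otimes V_\lambda$, the summands being spanned by the matrix elements $\pi\mapsto D^\lambda(T_\pi)_{\alpha\beta}$. The decomposition can be taken unitary because all $e_i$, $f_j$ are self-adjoint.

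It does not depend on $x,y$, so it splits both the form (7) and its domain. In the summand $\lambda$, the conditions on the $x$-walls involve only the first factor $V_\lambda$, and those on the $y$-walls only the second. The domain thus consists of the $F$ for which almost all sections $F(\cdot,y)$ and $F(x,\cdot)$ lie, componentwise in the other factor, in the form domain of $h_\lambda$, with $Q[F]<\infty$. This is the form of $h_\lambda\otimes1+1\otimes h_\lambda$. In the box $h_\lambda$ has compact resolvent, so products of its eigenfunctions are complete. $\Box$

\medskip
The operator $h_{(N)}$ is the Lieb-Liniger Hamiltonian with pair potential $2\gamma\delta$. Its Bethe functions $\Phi_k$ are the symmetric functions given in $C$ by$^{[7]}$
\[
\Phi_k(x)=\sum_{P\in S_N}\prod_{i<j}\Big(1-\frac{i\gamma}{k_{P_j}-k_{P_i}}\Big)e^{i(k_{P_1}x_1+\dots+k_{P_N}x_N)} .
\]
The operator $h_{(1^N)}$ describes free fermions. For these two diagrams $D^\lambda(T_\pi)$ is $q^\ell$ and $(-q)^{-\ell}$. Put
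\[
W_\pm=\prod_{i<j}\Big(1\pm\frac c4\epsilon(\xi_{ij})\epsilon(\eta_{ij})\Big)=(1\pm a)^{N(N-1)/2}q^{\pm\ell}.
\]
Then eq.(10) gives two families of solutions, with $E=\sum_j(k_j^2+p_j^2)$:
\begin{align}
\Psi^+_{k,p}&=W_+\,\Phi_k(\xi)\,\Phi_p(\eta),\tag{11}\\
\Psi^-_{k,p}&=W_-\,\det(e^{ik_j\xi_l})\,\det(e^{ip_j\eta_l}).\tag{12}
\end{align}
Eq.(12) is the family of refs.[2][4]. In eq.(11) the sign of $c$ in the prefactor is reversed, and the coupling $g$ is renormalized to $\gamma$.

\bigskip
4, We next ask which other solutions a Bethe ansatz could produce. No symmetry of $\Psi$ is assumed here. For 1D point interactions, the corresponding question of diffraction was studied in ref.[11].

\medskip\noindent
Theorem 2: Suppose that a solution of $H\Psi=E\Psi$ is, in every chamber, a finite sum of plane waves with real wave vectors. Then it is a linear combination of the functions (11) and (12), with constant colour tensors as coefficients.

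\noindent
Proof: Write $F=\sum A(k,p)e^{i(k\cdot x+p\cdot y)}$, where $k^2+p^2=E$ in every term. On $\Gamma_i$ the only other wave of this energy which coincides with $(k,p)$ is $(s_ik,p)$. Hence eq.(5) gives, with $u=k_{i+1}-k_i$,
\begin{equation}
A(s_ik,p)=Y_i(u)A(k,p),\qquad Y_i(u)=-1+\varphi(u)e_i,\qquad\varphi(u)=\frac{2iu}{iu+\gamma}.\tag{13}
\end{equation}
For $u=0$, eq.(5) gives $A(k,p)=0$. The same statements hold for $p$ and $f_j$. The matrices $Y_i(u)$ are invertible, so $A=A(k,p)$ vanishes unless the $k_i$ are distinct and the $p_j$ are distinct. Assume this from now on.

Computing $A(s_ik,s_jp)$ in the two possible orders gives $[e_i,f_j]A=0$. Next let $v=k_{i+2}-k_{i+1}$. From $1/\varphi(u)=\frac12+\gamma/(2iu)$ one finds
\[
\varphi(u)+\varphi(v)-\varphi(u)\varphi(v)-\varphi(u+v)=-\tfrac14\varphi(u)\varphi(v)\varphi(u+v).
\]
Together with eq.(8) this yields
\begin{align}
&Y_i(v)Y_{i+1}(u+v)Y_i(u)-Y_{i+1}(u)Y_i(u+v)Y_{i+1}(v)\notag\\
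&\qquad=(\kappa^2-\tfrac14)\,\varphi(u)\varphi(v)\varphi(u+v)\,(e_i-e_{i+1}).\tag{14}
\end{align}
The left side annihilates $A$, because $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$. Since $\kappa<1/2$, the vector $e_iA$ is independent of $i$. Likewise $f_jA$ is independent of $j$. So $B=e_if_jA=f_je_iA$ is independent of both, and
\[
A=B+(e_1A-B)+(f_1A-B)+(A-e_1A-f_1A+B).
\]
On the four terms, all the pairs $(e_i,f_j)$ take the values $(1,1)$, $(1,0)$, $(0,1)$ and $(0,0)$ respectively.

By eq.(4), the value $1$ means that crossing a wall towards larger $\ell$ multiplies the component by $q$. The value $0$ means that it multiplies it by $-1/q$. Follow the closed path
\[
(\sigma,\sigma)\to(\sigma s_1,\sigma)\to(\sigma s_1,\sigma s_1)\to(\sigma,\sigma s_1)\to(\sigma,\sigma),
\]
on which $\ell=0,1,0,1,0$. For the two mixed terms the total factor is $q^{\pm4}\ne1$. These terms vanish at $(\sigma,\sigma)$, and hence in all chambers. We are left with
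\[
A(k,p)=\alpha_+(k,p)\,q^\ell+\alpha_-(k,p)\,(-q)^{-\ell}.
\]
By eq.(13), $k\to s_ik$ multiplies $\alpha_+$ by $(iu-\gamma)/(iu+\gamma)$ and $\alpha_-$ by $-1$, and similarly for $p$. These are the amplitudes of eqs.(11) and (12). $\Box$

\medskip
Both families are spatially symmetric. So the colour tensor of a Bethe solution is totally symmetric for bosons and totally antisymmetric for fermions. In particular, fermions with $N>n$ have no such solution. For $N\ge3$ the sum (9) contains diagrams with $\dim V_\lambda>1$, and none of their eigenfunctions is of Bethe type.

\bigskip
5, To locate these other states in the spectrum we need two lemmas. The first is algebraic. Let ${\cal O}_k$ be the orthogonal projector onto the vectors fixed by $e_1,\dots,e_{k-1}$, with ${\cal O}_0={\cal O}_1=1$. It is the $q$-analogue of the symmetric Young operator. Put $b_k=1-e_k$. Since $b_k$ commutes with ${\cal O}_{k-1}$,
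\[
B_k=b_k{\cal O}_{k-1}\qquad(1\le k<N)
\]
is an orthogonal projector. Our estimate adapts the martingale method used for the gap of the XXZ chain$^{[12]}$.

\medskip\noindent
Lemma 1: On every $V_\lambda$ with $\lambda\ne(N)$,
\begin{equation}
1-2\kappa\ \le\ \sum_{k=1}^{N-1}B_k\ \le\ 2 .\tag{15}
\end{equation}

\noindent
Proof: The projectors $G_k={\cal O}_k-{\cal O}_{k+1}$ are mutually orthogonal, and $G_0=0$. Their sum is $1$, since ${\cal O}_N=0$ on $V_\lambda$. From $b_k{\cal O}_{k+1}=0$ we get $B_k=b_k(G_{k-1}+G_k)$ and $B_k\le G_{k-1}+G_k$. This proves the upper bound.

We next recall Wenzl's recursion$^{[10]}$,
\begin{equation}
{\cal O}_kb_k{\cal O}_k=\beta_kG_k,\qquad\beta_1=1,\quad\beta_k=1-\kappa^2/\beta_{k-1}.\tag{16}
\end{equation}
The number $\beta=1/(1+q^2)>1/2$ is a fixed point of the recursion, so $\beta\le\beta_k\le1$. Eq.(16) is clear for $k=1$. If it holds for $k-1$, then ${\cal O}_k={\cal O}_{k-1}-\beta_{k-1}^{-1}{\cal O}_{k-1}b_{k-1}{\cal O}_{k-1}$. Eq.(8) for the $b$'s and ${\cal O}_kb_{k-1}=0$ now give
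\[
{\cal O}_kb_k{\cal O}_kb_k={\cal O}_kb_k-\beta_{k-1}^{-1}{\cal O}_kb_kb_{k-1}b_k{\cal O}_{k-1}=\beta_k{\cal O}_kb_k .
\]
So $\beta_k^{-1}{\cal O}_kb_k{\cal O}_k$ is an orthogonal projector. Its kernel in the range of ${\cal O}_k$ is the range of ${\cal O}_{k+1}$, and eq.(16) follows.

Let $z\in V_\lambda$ and $z_k=G_kz$. By eq.(16), $G_kb_kG_k=\beta_kG_k$, and therefore
\[
\|b_kz_k\|^2=\beta_k\|z_k\|^2,\qquad\|(1-G_k)b_kz_k\|^2=\beta_k(1-\beta_k)\|z_k\|^2 .
\]
Apply the Schwarz inequality on both sides of
\[
\langle b_kz_k,B_kz\rangle=\beta_k\|z_k\|^2+\langle(1-G_k)b_kz_k,z_{k-1}\rangle .
\]
Using $\beta_k\ge\beta$ we obtain
\[
\sqrt\beta\,\|z_k\|\le\|B_kz\|+\sqrt{1-\beta}\,\|z_{k-1}\| .
\]
Minkowski's inequality in the index $k$ gives
\[
\sum_k\|B_kz\|^2\ge(\sqrt\beta-\sqrt{1-\beta})^2\|z\|^2=(1-2\kappa)\|z\|^2.\qquad\Box
\]

\medskip
The second lemma concerns the scalar Lieb-Liniger gas. It says that forbidding a single pair of neighbours to touch costs an energy which does not tend to zero with the size of the system. Let $E_0=E_0(L)$ be the lowest eigenvalue of $h_{(N)}$ in the box, and put
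\[
\rho=\frac NL,\qquad\mu=\frac{\gamma\rho^3}{8(\gamma+\rho)^2}.
\]

\noindent
Lemma 2: If $X$ is in the domain of the form (6) and vanishes on $\Gamma_r$ for some $1\le r<N$, then ${\cal E}[X]\ge(E_0+\mu)\|X\|^2$.

\noindent
Proof: We first bound the energy needed to shorten the box. For a function $f$ on $(0,d)$, the Schwarz inequality gives
\[
|f(x)|^2\le(\gamma^{-1}+d-x)\,(\gamma|f(d)|^2+\|f'\|^2).
\]
Hence $\gamma|f(d)|^2+\|f'\|^2\ge\omega(d)\|f\|^2$, where $\omega(d)=(d/\gamma+d^2/2)^{-1}$ is convex and decreasing. Apply this to each variable $x_i$ on $(x_{i-1},x_{i+1})$, with $x_0=0$ and $x_{N+1}=L$. The $N$ lengths add up to at most $2L$, so Jensen's inequality gives $E_0\ge N\omega(2/\rho)$. That is,
\[
\frac{E_0}L\ge K:=\frac{\gamma\rho^3}{2(\gamma+\rho)}=4(\gamma+\rho)\mu .
\]
Under a dilation by $\theta>1$, the two kinds of terms in the Rayleigh quotient of eq.(6) are multiplied by $\theta^{-2}$ and $\theta^{-1}$. So $LE_0(L)$ does not increase with $L$, and
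\begin{equation}
E_0(L-s)\ge\frac{L}{L-s}E_0\ge E_0+Ks\qquad(0\le s<L).\tag{17}
\end{equation}

Now let $X$ be a real normalized minimizer of ${\cal E}$ among the functions vanishing on $\Gamma_r$, and let $E_*={\cal E}[X]$. Put $t=x_{r+1}-x_r$ and $m(s)=\int_{t>s}X^2$. Then $m(0)=1$ and $m(L)=0$. Also $-m'(s)=\int_{t=s}X^2$, which is bounded by the trace theorem.

Translating $x_{r+1},\dots,x_N$ by $-s$ maps the region $t>s$ onto the chamber of a box of length $L-s$. The slice $t=s$ becomes the wall $\Gamma_r$. The variational principle in that box gives
\begin{equation}
(E_0+Ks)\,m(s)\le{\cal E}_{t>s}[X]-\gamma m'(s),\tag{18}
\end{equation}
where ${\cal E}_{t>s}$ is the part of eq.(6) coming from $t>s$.

Let $w\ge0$ be Lipschitz on $[0,L]$, and let $\nu=\nabla t$, a constant vector with $|\nu|^2=2$. Test the eigenvalue equation of $X$ with the function $X\int_0^tw(s)\,ds$. By Fubini's theorem,
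\[
\int_0^Lw\,{\cal E}_{t>s}[X]\,ds=E_*\int_0^Lwm\,ds-\int_Cw(t)\,X\,\nu\cdot\nabla X .
\]
The vector $\nu$ is tangent or points outwards on every face of $C$ except $\Gamma_r$, where $X=0$. So the integral of ${\rm div}(w(t)X^2\nu)$ is non-negative, which means
\[
-\int_Cw(t)\,X\,\nu\cdot\nabla X\le\int_Cw'(t)X^2=-\int_0^Lw'm'\,ds .
\]
Multiplying eq.(18) by $w$ and integrating, we get
\[
\int_0^Lw\,(E_0-E_*+Ks)\,m\,ds\le-\int_0^L(w'+\gamma w)\,m'\,ds .
\]
The choice $w=e^{-\gamma s}m$ turns this into
\begin{equation}
\int_0^Le^{-\gamma s}(m'^2+Ksm^2)\,ds\le(E_*-E_0)\int_0^Le^{-\gamma s}m^2\,ds .\tag{19}
\end{equation}

It remains to bound the left side from below. Take $\phi(s)=\mu\min(s,s_0)$ with $s_0=1/(2(\gamma+\rho))$. Expand $\int e^{-\gamma s}(m'+\phi m)^2\ge0$ and integrate by parts, using $\phi(0)=m(L)=0$. This gives
\[
\int_0^Le^{-\gamma s}m'^2\,ds\ge\int_0^Le^{-\gamma s}(\phi'-\gamma\phi-\phi^2)\,m^2\,ds .
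\]
Since $\mu s_0\le\gamma/16$, we have $\gamma\phi+\phi^2\le\mu s(\gamma+\mu s_0)\le Ks/2$. Moreover $\phi'+Ks/2\ge\mu$ almost everywhere, because $\phi'=\mu$ for $s<s_0$ and $Ks_0/2=\mu$. So the left side of eq.(19) is at least $\mu\int e^{-\gamma s}m^2$, and $E_*-E_0\ge\mu$. $\Box$

\bigskip
6, We can now describe the bottom of the spectrum. Let $\Phi_0$ be the ground state of $h_{(N)}$ in the box. It is non-degenerate because $C$ is connected.

\medskip\noindent
Theorem 3: (i) Among all functions of the positions, of any symmetry, $H$ has the unique ground state
\begin{equation}
\Psi_0=\prod_{i<j}\Big(1+\frac c4\epsilon(\xi_{ij})\epsilon(\eta_{ij})\Big)\Phi_0(\xi)\,\Phi_0(\eta),\qquad E=2E_0 .\tag{20}
\end{equation}
(ii) Every spatially symmetric eigenfunction with energy less than $2E_0+\Delta$, where
\begin{equation}
\Delta=\frac{c^2}{16+c^2}\;\frac{\gamma\rho^3}{4(\gamma+\rho)^2},\tag{21}
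\end{equation}
is a linear combination of functions $W_+\Phi(\xi)\tilde\Phi(\eta)$, with $\Phi$ and $\tilde\Phi$ eigenfunctions of the Lieb-Liniger gas in the box.

\noindent
Proof: (i) By eq.(7), $Q[F]\ge2E_0\|F\|^2$ holds for each component separately. Equality requires $F=A\,\Phi_0(x)\Phi_0(y)$ with a constant vector $A$. By Lemma 2, $\Phi_0$ does not vanish identically on any wall. So the wall conditions become $e_iA=f_jA=A$ for all $i,j$, which hold exactly when $A\propto q^\ell$.

(ii) Let $\lambda\ne(N)$ and let $X$ be in the form domain of $h_\lambda$. The form $\tilde{\cal E}={\cal E}-E_0\|\cdot\|^2$ is non-negative, and it acts in the same way on each component of a vector function. Diagonalizing the constant matrix $\sum_kB_k$ and using the upper bound of Lemma 1, we get
\[
\sum_k\tilde{\cal E}[B_kX]=\tilde{\cal E}\Big(X,\sum_kB_kX\Big)\le2\,\tilde{\cal E}[X].
\]
The function $B_kX={\cal O}_{k-1}(1-e_k)X$ vanishes on $\Gamma_k$. Lemma 2 and the lower bound of Lemma 1 therefore give
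\[
2\,\tilde{\cal E}[X]\ge\mu\sum_k\|B_kX\|^2\ge\mu(1-2\kappa)\|X\|^2 .
\]
Since $1-2\kappa=2a^2/(1+a^2)$, this says $h_\lambda\ge E_0+\Delta/2$. So every summand of eq.(9) except $\lambda=(N)$ lies at or above $2E_0+\Delta$. $\Box$

\medskip
The Lieb-Liniger gas in a box was solved by Gaudin$^{[13]}$. Its Bethe eigenfunctions are complete for repulsive walls of any finite strength $\gamma_0$, by ref.[14]. The spatially symmetric spectrum below $2E_0+\Delta$ is then given entirely by the Bethe ansatz, although by Theorem 2 the full spectrum is not. For one-component bosons this statement covers all states. As $N\to\infty$ at fixed $\rho$, the width $\Delta$ is constant while the Lieb-Liniger excitations become gapless$^{[7]}$, so the number of levels in this window grows without bound.

For $n$-component bosons the ground states are $\Psi_0$ times a totally symmetric colour tensor. Their number is $\binom{N+n-1}{n-1}$, and
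\[
\lim_{N\to\infty}E/N=2\rho^2e(\gamma/\rho),
\]
where $e<\pi^2/3$ is the Lieb-Liniger energy function$^{[7]}$. The determinant solutions cost at least $2\pi^2\rho^2/3$ per particle in this limit. So they lie an extensive amount above the ground state.

Eq.(20) also shows how the two directions are correlated. The permutation $\pi$ is independent of the ordered coordinates $x,y$, and its probability is proportional to $q^{2\ell(\pi)}$. This is the Mallows distribution$^{[15]}$. Under it, $\ell$ is a sum of $N$ truncated geometric variables, so its mean is at most $Nq^2/(1-q^2)$, compared with $N(N-1)/4$ at $c=0$. Thus any fixed $c>0$ lines the particles up in nearly the same order in $\xi$ and in $\eta$.

\bigskip
7, By Theorem 2, the nested part of the Bethe-Yang ansatz plays no role for the Hamiltonian (1). It does appear if one of the two DS1 terms exchanges colour. Let $\hat H$ be obtained from eq.(1) by the replacement
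\[
\epsilon(\eta_{ij})\delta'(\xi_{ij})\ \longrightarrow\ \epsilon(\eta_{ij})\delta'(\xi_{ij})P^{ij},
\]
where $P^{ij}$ permutes the colours of particles $i$ and $j$. Let $\hat h_\lambda$ be defined like $h_\lambda$, for functions with values in $V_\lambda\otimes(\mathbb C^n)^{\otimes N}$, with $e_i$ replaced by
\[
\hat e_i=\tfrac12\big[1+(2e_i-1)P^{i,i+1}\big].
\]

\noindent
Theorem 4: On the whole Hilbert space of $N$ bosons with $n$ colours, $\hat H$ is unitarily equivalent to $\bigoplus_\lambda(\hat h_\lambda\otimes1+1\otimes h_\lambda)$. It has the eigenfunctions
\begin{equation}
W_+\,X^B(\xi)\,\Phi_p(\eta),\qquad W_-\,X^F(\xi)\,\det(e^{ip_j\eta_l}),\tag{22}
\end{equation}
where $X^B$ and $X^F$ are arbitrary Bethe-Yang wave functions$^{[5]}$ of the 1D $n$-component Bose and Fermi gases with potential $2\gamma\delta$.

\noindent
Proof: By Bose symmetry $\Psi$ is determined by the components $F_\pi=F_{1,\pi}$, and $F_{s_i,\pi}=P^{i,i+1}F_{s_i\pi}$. The $y$-walls do not change $\sigma$, so they are still described by the $f_j$.

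Consider $\Gamma_i$, with $\ell(s_i\pi)>\ell(\pi)$. On the subspace $P^{i,i+1}=1$ nothing is changed, and the projector is $e_i$. On the subspace $P^{i,i+1}=-1$ the sign of $a$ in eq.(3) is reversed. This replaces $q$ by $1/q$ and leaves $\gamma$ fixed. The condition on the values becomes $-F_{s_i\pi}=q^{-1}F_\pi$, so the projector is $1-e_i$. Hence $\Gamma_i$ is described by $\hat e_i$, which acts only on the left factor $V_\lambda$ and on the colours. The proof of Theorem 1 now applies.

For $\lambda=(N)$ and $(1^N)$ we have $\hat e_i=(1\pm P^{i,i+1})/2$. These are the wall conditions of the 1D Bose and Fermi gases, which gives eq.(22). $\Box$

\medskip
No Young projection is applied in eq.(22), so every colour multiplet of the 1D gases survives in two dimensions.

\bigskip
8, In summary, the spatially symmetric sector of the quantum DS1 system is a sum, over Young diagrams, of pairs of independent 1D problems. The earlier solutions form the one-column term. The one-row term gives interacting solutions, among them the ground state, and all other terms lie above it by at least the gap (21). These two terms exhaust the Bethe solutions of eq.(1). We have not solved the operators $h_\lambda$ with $\dim V_\lambda>1$ in closed form. For the Hamiltonian (1), the separation and the gap are proved only in the spatially symmetric sector, and the ground state of fermions with $N>n$ remains open.

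\end{document}
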